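# Closed forests, perfect cliques and the Louveau jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Marks proved that the Louveau jump $H^*$ of a triangle-free analytic graph $H$ with an edge has no Borel homomorphism to $H$. We show that, for an analytic graph with an edge, this conclusion holds exactly when $H$ has no perfect clique. Moreover, it is always witnessed by a closed acyclic graph. The only analytic upper bounds for the closed acyclic graphs, or for the iterated jumps $K_2^\alpha$ of an edge, are the graphs with a perfect clique. For every countable $\alpha\ge1$ we also find the exact least Borel complexity of a graph above $K_2^\alpha$ without a perfect clique. For finite $\alpha$ it is $\mathbf\Sigma^0_{\lfloor 4(\alpha+1)/3\rfloor}$.

## 1. Introduction

A *graph* is a symmetric irreflexive relation on a nonempty Polish space. It is *bipartite* if it has no odd cycle. A *closed forest* is an acyclic graph on a space $X$ that is closed in $X^2$ minus the diagonal. We write $G\preceq_B H$ if there is a Borel homomorphism from $G$ to $H$. A *perfect clique* is a clique homeomorphic to $2^\omega$. A graph with a perfect clique is $\preceq_B$-above every graph.

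The *Louveau jump* of a graph $H$ on $Y$, defined in [DM] after [L], is the graph on $Y^\omega$ given by
$$x\,H^*\,y\iff \forall^\infty j\ (x_j\,H\,y_j).$$
Here $\forall^\infty$ means "for all but finitely many". The diagonal map shows that $H\preceq_B H^*$.

For $0<\alpha<\omega_1$ fix a sequence $(\alpha_j)_{j<\omega}$, constantly $\beta$ if $\alpha=\beta+1$, and increasing and cofinal in $\alpha$ if $\alpha$ is a limit. Define compact groups $X_\alpha$ and the iterated Fréchet filters $F_\alpha\subseteq X_\alpha$ by
$$X_0=\mathbb Z/2,\quad F_0=\{1\},\qquad X_\alpha=\prod_jX_{\alpha_j},\quad F_\alpha=\{x:\forall^\infty j\ x_j\in F_{\alpha_j}\}.$$
The ideals $I_\alpha$ are defined likewise from $I_0=\{0\}$. Each $I_\alpha$ is a subgroup, and $F_\alpha$ is a nontrivial coset of it. The $\alpha$-th jump of an edge is the bipartite graph
$$K_2^\alpha=\{(x,y)\in X_\alpha^2:x+y\in F_\alpha\}.$$
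Thus $K_2^{\alpha+1}=(K_2^\alpha)^*$. A graph is *potentially* in a Borel class if it belongs to that class for some Polish topology on its vertex set with the same Borel sets.

### Previous results

Day and Marks [DM] proved that $H^*\not\preceq_B H$ for every triangle-free analytic graph $H$ with an edge. Their argument shows that $K_2^\alpha$ has no Borel homomorphism to a triangle-free potentially $\mathbf\Delta^0_{\alpha+1}$ graph. It also shows that no triangle-free analytic graph lies above all the $K_2^\alpha$. To my knowledge these are the best known results on this jump.

Their proof rests on the theorem of Debs and Saint Raymond [DS] that $F_\alpha$ and $I_\alpha$ are not contained in disjoint $\mathbf\Pi^0_{\alpha+1}$ sets. Greenberg, Lecomte, Turetsky and Zelený [GLTZ] recently gave a forcing proof of that theorem.

For forests, the graph $G_0$ of Kechris, Solecki and Todorcevic [KST] is a closed forest with no Baire measurable homomorphism to a countable graph. Homomorphisms from bounded-degree Borel forests to finite graphs are studied in [M], [BCG] and [W].

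### New results

**Theorem A.** *Let $H$ be an analytic graph with at least one edge. The following are equivalent.*

1. *$H$ has no perfect clique.*
2. *$H^*\not\preceq_B H$.*
3. *Some closed forest $L$ satisfies $L\preceq_B H^*$ and $L\not\preceq_B H$.*
4. *Some closed forest has no Baire measurable homomorphism to $H$.*
5. *For some $\alpha<\omega_1$, there is no Baire measurable homomorphism from $K_2^\alpha$ to $H$.*

So in both the jump theorem and the unboundedness theorem of [DM], "triangle-free" can be replaced by the weakest possible hypothesis. Also, an analytic graph without a perfect clique lies strictly below its disjoint union with a suitable closed forest. Hence there is no maximal acyclic Borel graph, and no maximal Borel graph without infinite cliques. The jump preserves neither of these two classes.

The same proof gives a descriptive analogue of the sparse incomparability lemma of Nešetřil and Rödl [NR].

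**Theorem B.** *Let $A$ be a countable graph with no homomorphism to the analytic graph $H$. Then some closed forest has a continuous homomorphism to $A$ and no Baire measurable homomorphism to $H$.*

For Borel targets we make (5) exact. Write $1\le\alpha<\omega_1$ as $\alpha=\lambda+n$, where $n<\omega$ and **$\lambda$ is either $1$ or a limit ordinal**. Put
$$\theta(\alpha)=\lambda+\Big\lfloor\frac{4n+5}{3}\Big\rfloor,\qquad \kappa(\alpha)=\lambda+2n+1.$$
For finite $\alpha$ these are $\lfloor4(\alpha+1)/3\rfloor$ and $2\alpha$.

**Theorem C.** *Let $1\le\alpha<\omega_1$, and suppose that $K_2^\alpha$ has a Baire measurable homomorphism to a graph $H$.*

*(a) If $H$ is potentially $\mathbf\Pi^0_{\theta(\alpha)}$, then $H$ has a perfect clique.*

*(b) If $H$ is potentially $\mathbf\Pi^0_{\kappa(\alpha)}$, then $H$ has an odd cycle.*

*Both bounds are sharp: $K_2^\alpha$ is contained in a triangle-free $\mathbf\Sigma^0_{\theta(\alpha)}$ graph, and is itself a bipartite $\mathbf\Sigma^0_{\kappa(\alpha)}$ graph.*

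Theorems A and B are proved in Section 3. Theorem C is proved in Sections 4 and 5, independently of Section 3. Section 6 shows that Theorem A fails for coanalytic graphs.

## 2. Preliminaries

We use the following standard facts from [K]. All spaces are Polish, and "generic" means "comeager many".

- A Baire measurable function is continuous on a dense $G_\delta$ set (8.38).
- The Kuratowski–Ulam theorem (8.41).
- Mycielski's theorem: if $P$ is nonempty and perfect and $R\subseteq P^2$ is comeager, then some Cantor set in $P$ has all its pairs of distinct points in $R$ (19.1).
- Montgomery's theorem: if $B\subseteq Z\times P$ is $\mathbf\Sigma^0_\eta$, so is $\{z:B_z\text{ is nonmeager}\}$ (22.22). Dually, if $B$ is $\mathbf\Pi^0_\eta$, so is $\{z:B_z\text{ is comeager}\}$.
- Novikov's theorem: if $B\subseteq Z\times P$ is analytic, so is $\{z:B_z\text{ is comeager}\}$ (29.22).
- The set of well-founded trees on $\omega$ is not analytic (27.1).

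Preimages of comeager sets under continuous open maps are comeager. For a continuous open surjection, a set with the Baire property is comeager if and only if its preimage is.

**Lemma 1.** *Let $H$ be a graph on $Y$, let $Q,P$ be nonempty Polish spaces, and let $f:Q\times P\to Y$ be Borel. If $f(q,s)\,H\,f(q,t)$ for generic $(q,s,t)$, then $H$ has a perfect clique.*

*Proof.* By Kuratowski–Ulam, fix $q$ such that the relation holds for generic $(s,t)$. Let $f(q,\cdot)$ be continuous on a dense $G_\delta$ set $D$. The set
$$R=\{(s,t)\in D^2:f(q,s)\,H\,f(q,t)\}$$
is comeager and misses the diagonal, so $P$ is perfect. On the Cantor set given by Mycielski's theorem, $f(q,\cdot)$ is a continuous injection whose range is a clique. ∎

## 3. Closed forests

We build inverse limits of countable graphs whose cliques are indexed by a tree. For well-founded trees we arrange that the limit is a forest. For ill-founded trees the limit has perfect cliques made of generic edges. An analytic target cannot distinguish the two cases.

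### 3.1. Towers

For a nonempty finite sequence $l$, let $l^-$ be $l$ without its last term. Identify $\omega^1$ with $\omega$.

Let $T\subseteq\omega^{<\omega}$ be a nonempty tree. A *$T$-tower* consists of:

- graphs $\Gamma_n$ on countably infinite sets $V_n$, for $n<\omega$;
- surjections $p:V_{n+1}\to V_n$ sending adjacent vertices to adjacent or equal vertices;
- for each $t\in T$, a nonempty countable set $\mathcal C_t$ of *cells*, which are injections $c:\omega^{|t|+1}\to V_{|t|}$ whose ranges are cliques.

A cell $c'$ at level $n+1$ *lies over* a cell $c$ at level $n$ if $p(c'(l))=c(l^-)$ for all $l$. We require the following.

**(T0)** $V_0=\omega$, $\Gamma_0$ is complete, and $\mathcal C_\emptyset=\{\mathrm{id}\}$.

**(T1)** If $p(u')\,\Gamma_n\,v$, then $u'\,\Gamma_{n+1}\,v'$ for some $v'$ with $p(v')=v$.

**(T2)** Let $t\in T$ have length $n+1$, let $c\in\mathcal C_{t^-}$, and let $i,j\in\omega^{n+2}$ with $i^-\ne j^-$. Suppose $u'\,\Gamma_{n+1}\,v'$, $p(u')=c(i^-)$ and $p(v')=c(j^-)$. Then some $c'\in\mathcal C_t$ lying over $c$ has $c'(i)=u'$ and $c'(j)=v'$.

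The *limit* of the tower is the graph $E$ on the Polish space
$$X=\Big\{x\in\prod_nV_n:\forall n\ p(x_{n+1})=x_n\Big\}$$
given by
$$x\,E\,y\iff x\ne y\ \text{ and }\ \forall n\ (x_n=y_n\text{ or }x_n\,\Gamma_n\,y_n).$$
It is closed off the diagonal, so $E$ is itself a Polish space. The sets
$$[u,v]=\{(x,y)\in E:x_n=u,\ y_n=v\}\qquad(n<\omega,\ u\,\Gamma_n\,v)$$
form a basis for $E$. By (T1), the first projection maps $[u,v]$ onto the nonempty open set $\{x\in X:x_n=u\}$. Thus **both projections $E\to X$ are open**.

### 3.2. Well-founded trees

**Lemma 2.** *For every nonempty well-founded tree $T$ there is a $T$-tower with the following properties.*

**(P1)** *Every nonempty finite $W\subseteq V_n$ contains a vertex whose neighbors in $W$ form a clique.*

**(P2)** *There is no sequence $(\Delta_n)_{n\ge r}$ in which $\Delta_n$ is a triangle of $\Gamma_n$ and $p(\Delta_{n+1})=\Delta_n$.*

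*Proof.* Level $0$ is given by (T0). To build level $n+1$, start with an edgeless copy of $V_n$, mapped bijectively to $V_n$ by $p$. Then perform $\omega$ steps, each of one of two kinds.

- For an instance of (T1) whose vertex $u'$ is already present, add a new vertex $v'$ with $p(v')=v$ and join it to $u'$.
- For an instance of (T2) whose edge $u'v'$ is already present, put $c'(i)=u'$ and $c'(j)=v'$. For every other $l\in\omega^{n+2}$, add a new vertex $c'(l)$ with $p(c'(l))=c(l^-)$. Make the range of $c'$ a clique, and put $c'$ into $\mathcal C_t$.

Only countably many instances arise at each step, so we can arrange to treat them all. The result is a $T$-tower.

Each step attaches a clique along one old vertex or one old edge, and adds no edge between old vertices. So (P1) is witnessed by any vertex of $W$ that was created last.

For the same reason, every triangle lies in the range of exactly one cell, and that cell belongs to exactly one $\mathcal C_t$. Call $t$ the label of the triangle. If a triangle $\Delta$ has label $t$ and $p(\Delta)$ is a triangle, then $p(\Delta)$ has label $t^-$. A sequence as in (P2) would therefore give an infinite branch of $T$. ∎

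For each nonempty well-founded $T$, fix such a tower and call its limit $E^T$.

**Lemma 3.** *$E^T$ is a closed forest.*

*Proof.* Suppose it has a cycle. For all large $n$, the map $x\mapsto x_n$ sends this cycle injectively to a cycle of $\Gamma_n$. By (P1), three consecutive vertices of the image form a triangle. Some fixed three points of the original cycle do so for infinitely many $n$. Applying $p$, they do so for all large $n$. This contradicts (P2). ∎

The next lemma connects these forests with the jump.

**Lemma 4.** *Let $\mathcal P$ be a property of graphs that holds for all Borel 2-colorable graphs and fails for $E^T$. Then there is a closed forest $L\subseteq E^T$ that fails $\mathcal P$ and is the union of an increasing sequence of closed forests on $X$ satisfying $\mathcal P$.*

*Proof.* Identify each $V_n$ with $\omega$. For $r<\omega$ and $\sigma\in\omega^{<\omega}$ define the closed forest
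$$E_{r,\sigma}=\{(x,y)\in E^T:x_r\ne y_r\text{ and }x_i,y_i\le\sigma(i)\text{ for all }i<|\sigma|\}.$$
We have increasing unions
$$E^T=\bigcup_rE_{r,\emptyset},\qquad E_{r,\sigma}=\bigcup_kE_{r,\sigma^\frown k}.$$
If the lemma fails, we can therefore choose $r$, and then recursively $\sigma\in\omega^\omega$, such that every $E_{r,\sigma|m}$ fails $\mathcal P$. We show that one of these graphs is Borel 2-colorable.

Let $W_m$ be the finite set of $v\in V_m$ whose projection to $V_i$ is at most $\sigma(i)$ for every $i\le m$. For $m\ge r$, call a triangle in $W_m$ *wide* if its vertices have three distinct projections to $V_r$. There are finitely many wide triangles at each level, and $p$ sends those at level $m+1$ to those at level $m$. By König's lemma and (P2), some $W_m$ with $m\ge r$ contains no wide triangle.

For an edge $uv$ in this $W_m$, let $d(uv)\in\mathbb Z/2$ be $1$ if $u$ and $v$ have different projections to $V_r$, and $0$ otherwise. Then $d$ sums to $0$ on each triangle in $W_m$.

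We claim that every $W\subseteq W_m$ has a map $\chi:W\to\mathbb Z/2$ with $\chi(u)+\chi(v)=d(uv)$ on all its edges. Use induction on $|W|$. Take $v\in W$ as in (P1) and define $\chi$ on $W\setminus\{v\}$. If $v$ has no neighbor in $W$, choose $\chi(v)$ arbitrarily. Otherwise take a neighbor $u$ and put $\chi(v)=\chi(u)+d(uv)$. Any other neighbor $u'$ forms a triangle with $u$ and $v$, so
$$\chi(v)+\chi(u')=d(uv)+d(uu')=d(vu').$$
This proves the claim.

Take $\chi$ for $W_m$ and extend it arbitrarily to $V_m$. Then $x\mapsto\chi(x_m)$ is a continuous 2-coloring of $E_{r,\sigma|(m+1)}$, a contradiction. ∎

### 3.3. Passing to an ill-founded tree

For a symmetric relation $A\subseteq\omega^2$, with loops allowed, put
$$E^T_A=\{(x,y)\in E^T:(x_0,y_0)\in A\}.$$
This is a closed forest.

**Proposition 5.** *Let $H$ be an analytic graph on $2^\omega$. Suppose that $E^T_A$ has a Baire measurable homomorphism to $H$ for every nonempty well-founded $T$. Then there are a nonempty Polish space $Q$ and a Borel map $f:Q\times\omega^\omega\to2^\omega$ such that, whenever $s\ne t$ and $(s(0),t(0))\in A$,*
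$$f(q,s)\,H\,f(q,t)\quad\text{for generic }q.$$

*Proof.* Code towers by identifying each $V_n$ with $\omega$ and enumerating each $\mathcal C_t$. The tree is part of the code. The definition of a tower quantifies only over countable sets, so the codes $\zeta$ form a Borel subset of a Polish space. We do not require (P1) or (P2) here. Write $X_\zeta\subseteq\omega^\omega$ and $E_\zeta$ for the limit of $\zeta$.

For $b\subseteq\omega\times\omega^{<\omega}$, define $h_b:\omega^\omega\to2^\omega$ by
$$h_b(x)(m)=1\iff\exists l\ (m,x|l)\in b.$$
This is Borel in $(b,x)$. Every Baire measurable map $X_\zeta\to2^\omega$ agrees with some $h_b$ on a comeager subset of $X_\zeta$. Call $(\zeta,b)$ *good* if
$$U_{\zeta,b}=\{(x,y)\in E_\zeta:(x_0,y_0)\notin A\text{ or }h_b(x)\,H\,h_b(y)\}$$
is comeager in $E_\zeta$.

*The set of good pairs is analytic.* Define $e_\zeta:\omega^\omega\to E_\zeta$ as follows. The term $w(0)$ selects a level $n$ and an ordered edge of $\Gamma_n$. Each later term selects an ordered edge at the next level that projects to the previous one. Such an edge exists by (T1). To make the selections, use fixed enumerations of $\omega^3$ and $\omega^2$: the number $k$ selects the $k$-th candidate if it is legal, and otherwise the first legal candidate. The selected edges determine a point $e_\zeta(w)\in E_\zeta$.

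The map $(\zeta,w)\mapsto e_\zeta(w)$ is Borel. Each $e_\zeta$ is a continuous surjection that maps cylinders of positive length onto sets $[u,v]$, so it is open. Thus $(\zeta,b)$ is good if and only if $e_\zeta(w)\in U_{\zeta,b}$ for generic $w$. By Novikov's theorem this is an analytic condition.

*Some good pair has an ill-founded tree.* Let $T$ be nonempty and well-founded, and let $\zeta$ code its chosen tower. Let $h_b$ agree on a comeager set with a homomorphism from $E^T_A$ to $H$. Since the projections $E_\zeta\to X_\zeta$ are open, both ends of a generic edge lie in that set. Hence $(\zeta,b)$ is good.

So the trees of good pairs form an analytic set containing all nonempty well-founded trees. It must also contain an ill-founded tree. Fix a good pair $(\zeta,b)$ whose tree has an infinite branch $a$.

*Construction of $f$.* Give each $\mathcal C_t$ the discrete topology, and let
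$$Q=\Big\{q\in\prod_n\mathcal C_{a|n}:\ q_{n+1}\text{ lies over }q_n\text{ for all }n\Big\}.$$
This is a Polish space. For $q\in Q$ and $s\in\omega^\omega$ put
$$q[s]=\big(q_n(s|(n+1))\big)_{n<\omega}\in X_\zeta.$$
Note that $q[s]_0=s(0)$.

Fix $s\neq t$. The map $q\mapsto(q[s],q[t])$ is continuous from $Q$ to $E_\zeta$. Suppose $s|(n+1)\ne t|(n+1)$, and fix cells $q_i\in\mathcal C_{a|i}$ for $i\le n$, each lying over the previous one. Let
$$(x,y)\in\big[q_n(s|(n+1)),\,q_n(t|(n+1))\big].$$
Repeated use of (T2) extends $q_0,\dots,q_n$ to some $q\in Q$ with $q[s]=x$ and $q[t]=y$. Hence the map is open. The case $n=0$ also shows that $Q\neq\emptyset$.

It follows that $(q[s],q[t])\in U_{\zeta,b}$ for generic $q$. So $f(q,s)=h_b(q[s])$ is as required. ∎

### 3.4. Proofs of Theorems A and B

By adding isolated vertices and applying a Borel isomorphism, we may assume that $H$ is a graph on $2^\omega$. This does not affect the existence of a perfect clique, since every uncountable Borel set contains a Cantor set.

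*Proof of Theorem B.* Adding isolated vertices if necessary, assume that $A$ has vertex set $\omega$. The map $x\mapsto x_0$ is a continuous homomorphism from each $E^T_A$ to $A$. Suppose all these forests have Baire measurable homomorphisms to $H$, and take $f$ from Proposition 5. Choose $s_m\in\omega^\omega$ with $s_m(0)=m$. For generic $q$, the map $m\mapsto f(q,s_m)$ is a homomorphism from $A$ to $H$, a contradiction. ∎

*Proof of Theorem A.* If $H$ has a perfect clique, then every graph is $\preceq_B H$, so (2)–(5) all fail. Now assume (1).

Proposition 5 with $A=\omega^2$, Kuratowski–Ulam and Lemma 1 give a well-founded $T$ such that $E^T$ has no Baire measurable homomorphism to $H$. This proves (4).

Next we make an observation.

($\dagger$) *If $L=\bigcup_kL_k$ is an increasing union of graphs on one space and each $L_k\preceq_B G$, then $L\preceq_B G^*$.*

Indeed, homomorphisms $h_k$ combine into the homomorphism $x\mapsto(h_k(x))_k$.

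Since $H$ has an edge, Lemma 4 applies to the property "$\preceq_B H$". Together with ($\dagger$) it gives (3), and (3) implies (2).

For (5), note that $K_2^\beta\preceq_B K_2^\alpha$ whenever $\beta\le\alpha$. This follows by induction on $\alpha$, since $\beta<\alpha$ implies $\beta\le\alpha_j$ for almost all $j$. By ($\dagger$), the property "$\preceq_B K_2^\alpha$ for some $\alpha<\omega_1$" is therefore preserved by increasing countable unions. By Lemma 4, $E^T$ has this property. Let $\varphi$ be a Borel homomorphism from $E^T$ to some $K_2^\alpha$.

Suppose $h$ is a Baire measurable homomorphism from $K_2^\alpha$ to $H$, continuous on a dense $G_\delta$ set $D$. By Kuratowski–Ulam there is $g\in X_\alpha$ with $g+\varphi(x)\in D$ for generic $x$. Translations are automorphisms of $K_2^\alpha$. So $x\mapsto h(g+\varphi(x))$ is a Baire measurable homomorphism from $E^T$ to $H$, a contradiction. ∎

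## 4. Comparing notions of genericity

The comparisons in this section are modeled on back-and-forth relations [AK] and on Steel's forcing with tagged trees [S]. The latter is applied to iterated Fréchet filters in [GLTZ].

### 4.1. Laws

A *law* on a zero-dimensional compact metrizable space $Z$ is a continuous map $\mu:P_\mu\to Z$, where $P_\mu$ is a nonempty Polish space. A Borel set $B\subseteq Z$ is *$\mu$-positive* if $\mu^{-1}(B)$ is nonmeager, and *$\mu$-full* if $\mu^{-1}(B)$ is comeager.

We form countable products and continuous images of laws in the obvious way. A countable sum $\bigoplus_i\mu_i$ of laws on $Z$ is defined on the disjoint union of their domains. A set is positive for the sum exactly when it is positive for some summand. If $Z$ is a group, $\mu*\nu$ is the image of $\mu\times\nu$ under addition. We write $\delta_z$ for a constant law with value $z$.

For laws on the same space, define:

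- $\mu\le_\eta\nu$ if every $\mu$-positive $\mathbf\Sigma^0_\eta$ set is $\nu$-positive. Equivalently, every $\nu$-full $\mathbf\Pi^0_\eta$ set is $\mu$-full. By convention, $\mu\le_0\nu$ always holds.
- $\mu\unlhd_\eta\nu$ if $\mu\le_\eta\nu$ and $\nu\le_\xi\mu$ for all $\xi<\eta$.
- $\mu\ll\nu$ if $\mu\le_\eta\nu$ for all $\eta<\omega_1$, and $\mu\sim\nu$ if $\mu\ll\nu\ll\mu$.

For limit $\eta$, we have $\mu\le_\eta\nu$ if and only if $\mu\le_\xi\nu$ for all $\xi<\eta$.

By Kuratowski–Ulam, $B$ is $\mu\times\nu$-positive if and only if $\{z:B_z\text{ is }\nu\text{-positive}\}$ is $\mu$-positive. Montgomery's theorem then shows that **finite products preserve $\le_\eta$ and $\ll$**. Continuous images also preserve $\ll$, and hence so does convolution.

For a sequence of laws write $\mu_{<m}=\prod_{j<m}\mu_j$ and $\mu_{\ge m}=\prod_{j\ge m}\mu_j$.

**Lemma 6.** *Let $\mu_j,\nu_j,\rho_j$ be laws on $Z_j$ for $j<\omega$, and let $\eta<\omega_1$.*

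*(i) Suppose $\nu_{\ge m}\le_\eta\mu_{\ge m}$ for all large $m$. Then every $\prod_j\mu_j$-positive $\mathbf\Sigma^0_{\eta+1}$ set is $\mu_{<m}\times\nu_{\ge m}$-positive for some $m$.*

*(ii) If $\mu_j\unlhd_\eta\nu_j$ for all $j$, then $\prod_j\mu_j\le_\eta\prod_j\nu_j$. In particular, countable products preserve $\sim$.*

*(iii) Suppose $\nu_{\ge m}\le_\eta\mu_{\ge m}$ for all $m$, and $\mu_j\ll\rho_j$ for all $j$. Then*
$$\bigoplus_m(\rho_{<m}\times\mu_{\ge m})\ \unlhd_{\eta+1}\ \bigoplus_m(\rho_{<m}\times\nu_{\ge m}).$$

*Proof.* (i) The set contains a positive set $C$ that is $\mathbf\Pi^0_\eta$, or clopen if $\eta=0$. A clopen set depends on finitely many coordinates, which settles the case $\eta=0$.

Let $\eta>0$. The preimage of $C$ is comeager in a nonempty open set $U\times\prod_{j\ge m}P_{\mu_j}$, and we may take $m$ as large as we like. For generic $u\in U$, the section of $C$ at $\mu_{<m}(u)$ is $\mu_{\ge m}$-full. It is $\mathbf\Pi^0_\eta$, so it is also $\nu_{\ge m}$-full. By Kuratowski–Ulam, $C$ is $\mu_{<m}\times\nu_{\ge m}$-positive.

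(ii) Use induction on $\eta$, for all sequences at once. The zero and limit cases are immediate. If $\mu_j\unlhd_{\eta+1}\nu_j$ for all $j$, then $\nu_j\unlhd_\eta\mu_j$ for all $j$. By induction, $\nu_{\ge m}\le_\eta\mu_{\ge m}$ for all $m$. Now apply (i), and note that $\mu_{<m}\times\nu_{\ge m}\le_{\eta+1}\prod_j\nu_j$ by preservation under finite products.

(iii) The right side is $\le_\eta$ the left side, summand by summand. Conversely, let a $\mathbf\Sigma^0_{\eta+1}$ set be $\rho_{<l}\times\mu_{\ge l}$-positive. Apply (i) to the sequence $(\mu'_j)=(\rho_0,\dots,\rho_{l-1},\mu_l,\mu_{l+1},\dots)$. For some $m$, the set is positive for $\mu'_{<m}\times\nu_{\ge m}$, and this law is $\ll\rho_{<m}\times\nu_{\ge m}$. ∎

### 4.2. Three basic laws

For $a\in\mathbb Z/2$ define laws $\varepsilon^a_\beta$ on $X_\beta$ recursively, writing $\rho_\beta=\varepsilon^0_\beta\oplus\varepsilon^1_\beta$. Let $\varepsilon^a_0=\delta_a$. For $\beta>0$ put
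$$\varepsilon^a_\beta=\bigoplus_m\Big(\prod_{j<m}\rho_{\beta_j}\times\prod_{j\ge m}\varepsilon^a_{\beta_j}\Big),\qquad\gamma_\beta=\prod_j\rho_{\beta_j}.$$
The range of $\varepsilon^0_\beta$ lies in $I_\beta$, and that of $\varepsilon^1_\beta$ lies in $F_\beta$.

**Lemma 7.** *For $\beta\ge1$ and $a,b\in\mathbb Z/2$:*

*(i) $\varepsilon^a_\beta*\varepsilon^b_\beta\sim\varepsilon^{a+b}_\beta$ and $\gamma_\beta*\varepsilon^a_\beta\sim\gamma_\beta*\gamma_\beta\sim\gamma_\beta$.*

*(ii) $\gamma_\beta\unlhd_{\beta+1}\varepsilon^a_\beta$. Consequently $\varepsilon^0_\beta\le_\beta\varepsilon^1_\beta\le_\beta\varepsilon^0_\beta$.*

*Proof.* We use induction on $\beta$. The first identity in (i) and the last assertion in (ii) also hold for $\beta=0$.

(i) For $\xi<\beta$, induction gives $\rho_\xi*\varepsilon^a_\xi\sim\rho_\xi*\rho_\xi\sim\rho_\xi$. Convolution distributes over sums and is computed coordinatewise on products. By Lemma 6(ii), the convolution of summand $m$ of $\varepsilon^a_\beta$ with summand $m'$ of $\varepsilon^b_\beta$ is equivalent to summand $\max(m,m')$ of $\varepsilon^{a+b}_\beta$. This gives the first identity. In the identities involving $\gamma_\beta$, coordinate $j$ of every summand is equivalent to $\rho_{\beta_j}$, so Lemma 6(ii) applies again.

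(ii) For $\xi<\beta$, induction gives $\rho_\xi\le_\xi\varepsilon^a_\xi\ll\rho_\xi$, and hence $\varepsilon^a_\xi\unlhd_{\xi+1}\rho_\xi$. Fix $\xi<\beta$. Then $\varepsilon^a_{\beta_j}\unlhd_{\xi+1}\rho_{\beta_j}$ for almost all $j$, and $\varepsilon^a_{\beta_j}\ll\rho_{\beta_j}$ for every $j$. Lemma 6(ii) and preservation under finite products give
$$\prod_{j\ge m}\varepsilon^a_{\beta_j}\le_{\xi+1}\prod_{j\ge m}\rho_{\beta_j}\quad\text{for all }m.$$
Since $\xi<\beta$ was arbitrary, this holds with $\le_\beta$. Apply Lemma 6(iii) with $\mu_j=\rho_{\beta_j}$ and $\nu_j=\varepsilon^a_{\beta_j}$. ∎

Lemma 7(ii) contains the Debs–Saint Raymond theorem, since every $\mathbf\Pi^0_{\beta+1}$ superset of $F_\beta$ or $I_\beta$ is $\gamma_\beta$-full. To get past level $\beta+1$, we control all the pairwise sums of a finite tuple at once.

### 4.3. Laws on tuples

Fix $\lambda$, equal to $1$ or a countable limit ordinal. For $k\in\mathbb Z$ put $k^+=\max(k,0)$. Say that $\mu$ is *$k$-close* to $\tau$ if
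$$\mu\le_{\lambda+k^+}\tau\quad\text{and}\quad\tau\le_{\lambda+(k-1)^+}\mu.$$
This condition becomes stronger as $k$ increases. For $k\ge1$ it says that $\mu\unlhd_{\lambda+k}\tau$.

A *labeling* is a map $k:[V]^2\to\mathbb Z$, where $V\subseteq\omega$ is finite with at least two elements. For $f\in[V]^2$, the *move at $f$* produces the labeling $k^f$ given by
$$k^f(f)=k(f),\qquad k^f(e)=k(e)-2\quad(e\ne f).$$

Call $k$ *$0$-admissible* if the pairs with label at least $2$ form a forest on $V$, and each pair with label $1$ joins different components of this forest. Call $k$ *$(i+1)$-admissible* if every $k^f$ is $i$-admissible.

For a law $M$ on $X_\beta^V$ and $e=\{u,v\}\in[V]^2$, let $M_e$ be the image of $M$ under $z\mapsto z_u+z_v$.

**Proposition 8.** *For each $i<\omega$ there is a law $\tau_i$ on $X_{\lambda+i}$, with range in $F_{\lambda+i}$, such that the following hold.*

*(a) For every $i$-admissible $k$ there is a law $M^{i,k}$ on $X_{\lambda+i}^V$ such that each $M^{i,k}_e$ is $k(e)$-close to $\tau_i$.*

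*(b) For every $(i+1)$-admissible $k$ there is a law $N^{i,k}$ on $X_{\lambda+i}^V$ such that $\tau_i\unlhd_{\lambda+(k(e)-1)^+}N^{i,k}_e$ for each $e$.*

*Proof.* **(a) for $i=0$.** Let $\tau_0=\varepsilon^1_\lambda$. Given $k$, choose a proper coloring $\chi:V\to\mathbb Z/2$ of its forest. Write $[v]$ for the component of $v$. Let $M$ be the image of
$$\prod_{v\in V}\varepsilon_\lambda^{\chi(v)}\times\prod_{\text{components}}\gamma_\lambda$$
under $(y,w)\mapsto(y_v+w_{[v]})_{v\in V}$. For $e=\{u,v\}$, Lemma 7 covers the three possible cases.

- If $[u]\ne[v]$, then $k(e)\le1$, and $M_e\sim\gamma_\lambda$ is $1$-close to $\tau_0$.
- If $e$ is an edge of the forest, then $M_e\sim\tau_0$.
- Otherwise $k(e)\le0$, and $M_e\sim\varepsilon_\lambda^{\chi(u)+\chi(v)}$ is $0$-close to $\tau_0$.

**(a) for $i$ implies (b) for $i$.** Put $N=N^{i,k}=\bigoplus_fM^{i,k^f}$, and fix $e$. The summand $f=e$ gives $\tau_i\le_{\lambda+(k(e)-1)^+}N_e$. Every summand of $N_e$ is $(k(e)-2)$-close to $\tau_i$, so $N_e\le_{\lambda+(k(e)-2)^+}\tau_i$. These two relations give (b).

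**(b) for $i$ implies (a) for $i+1$.** Let $\sigma$ be the sum of the countably many laws $N^{i,k}_e$. Put $\rho=\bigoplus_{r\ge0}\sigma^{*r}$, where $\sigma^{*0}=\delta_0$. Then $\rho*\rho\sim\rho$, and $N^{i,k}_e\ll\rho$ for all $k$ and $e$.

Identifying $(X_{\lambda+i}^V)^\omega$ with $X_{\lambda+i+1}^V$, define
$$\tau_{i+1}=\bigoplus_m\big(\rho^m\times\tau_i^\omega\big),\qquad M^{i+1,k}=\bigoplus_m\big((\rho^V)^m\times(N^{i,k})^\omega\big),$$
where the powers denote products. The range of $\tau_{i+1}$ lies in $F_{\lambda+i+1}$. Since $(\rho^V)_e\sim\rho*\rho\sim\rho$, we have
$$M_e^{i+1,k}\sim\bigoplus_m\big(\rho^m\times(N_e^{i,k})^\omega\big).$$
Let $\eta=\lambda+(k(e)-1)^+$. By (b) and Lemma 6(ii), $\tau_i^\omega\le_\eta(N^{i,k}_e)^\omega$. By Lemma 6(iii), $M_e^{i+1,k}\unlhd_{\eta+1}\tau_{i+1}$. So $M_e^{i+1,k}$ is $\max(k(e),1)$-close to $\tau_{i+1}$, which suffices. ∎

**Lemma 9.** *The following labelings are $n$-admissible.*

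*(a) The constant labeling $k=\lfloor(4n+5)/3\rfloor$, on any $V$.*

*(b) The labeling with value $2n+1$ on the edges of a cycle through all of $V$ and value $0$ elsewhere, where $|V|\ge\max(n+2,3)$.*

*Proof.* We check that any $n$ moves produce a $0$-admissible labeling.

(a) Each move lowers the total label of any three distinct pairs by at least $4$. So after $n$ moves, any three pairs have total label at most $3k-4n\le5$. Hence at most two pairs have label at least $2$, and they form a forest.

All labels have the same parity. If a pair $e$ has label $1$, then all labels are odd. Since $1+3+3>5$, the forest then has at most one edge. That edge is not $e$, so $e$ joins different components.

(b) After $n$ moves, the pairs off the cycle have labels at most $0$. A cycle edge has label at least $3$ if some move was made at it, and label $1$ otherwise. At least two cycle edges have label $1$. Deleting all such edges from the cycle leaves a forest in which each deleted edge joins different components. ∎

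## 5. Proof of Theorem C

Write $\alpha=\lambda+n$ as in the introduction.

### 5.1. Cliques and odd cycles

Change the topology on the vertex set of $H$ so that $H$ is $\mathbf\Pi^0_\eta$. Here $\eta=\theta(\alpha)$ in case (a) and $\eta=\kappa(\alpha)$ in case (b), so $\eta\ge2$.

The homomorphism $h$ is still Baire measurable, so it is continuous on a dense $G_\delta$ set $D\subseteq X_\alpha$. Redefine $h$ to be constant off $D$. It is then Borel, and it still preserves edges with both ends in $D$. The set
$$R=\{(w,g):g\in D,\ g+w\in D,\ h(g)\,H\,h(g+w)\}$$
is $\mathbf\Pi^0_\eta$. By Montgomery's theorem, so is
$$S=\{w:(w,g)\in R\text{ for generic }g\}.$$
We have $F_\alpha\subseteq S$. Since translations are homeomorphisms,
$$z+z'\in S\ \Longrightarrow\ h(g+z)\,H\,h(g+z')\text{ for generic }g.\tag{$\ddagger$}$$

**Proof of (b).** Apply Proposition 8(a) to the labeling of Lemma 9(b) with $|V|$ odd, obtaining a law $M$. The set $S$ is $\tau_n$-full and $\mathbf\Pi^0_{\lambda+2n+1}$. So it is $M_e$-full for each cycle edge $e$. Choose $(z_v)_{v\in V}$ with $z_u+z_v\in S$ for all cycle edges $uv$. By ($\ddagger$), for generic $g$ the points $h(g+z_v)$ form a closed walk of odd length in $H$. So $H$ has an odd cycle.

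**Proof of (a).** It suffices to find nonempty Polish spaces $Q,P$ and a continuous map $z:Q\times P\to X_\alpha$ such that
$$z(q,s)+z(q,t)\in S\quad\text{for generic }(q,s,t).$$
Indeed, by ($\ddagger$) and Kuratowski–Ulam, Lemma 1 then applies to $f((q,g),s)=h(g+z(q,s))$.

If $n=0$, then $\eta=\lambda+1$. Let $Q$ be a point and let $z=\gamma_\lambda$. By Lemma 7,
$$\gamma_\lambda*\gamma_\lambda\sim\gamma_\lambda\le_{\lambda+1}\varepsilon^1_\lambda.$$
Hence $S$ is $\gamma_\lambda*\gamma_\lambda$-full, as required.

Now let $n\ge1$. Put $k=\lfloor(4n+5)/3\rfloor$ and $\xi=\lambda+(k-1)$, so that $\eta=\xi+1$. For each $j$, apply Lemma 9(a) and Proposition 8(b), with $i=n-1$, to the constant labeling $k$ on the set of binary strings of length $j+1$. This gives a law $N^j$ with $\tau_{n-1}\unlhd_\xi N^j_e$ for every pair $e$. Put
$$Q=\prod_jP_{N^j},\qquad P=2^\omega,\qquad z(q,s)=\big(N^j(q_j)_{s|(j+1)}\big)_{j<\omega}.$$

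Fix $s\ne t$. The law $q\mapsto z(q,s)+z(q,t)$ is a product $\prod_j\mu_j$, and $\tau_{n-1}\unlhd_\xi\mu_j$ for all large $j$. By Lemma 6(ii), $\tau_{n-1}^\omega\le_\xi\mu_{\ge m}$ for all large $m$.

Suppose the $\mathbf\Sigma^0_{\xi+1}$ set $X_\alpha\setminus S$ is $\prod_j\mu_j$-positive. By Lemma 6(i), it is $\mu_{<m}\times\tau_{n-1}^\omega$-positive for some $m$. But this law has range in $F_\alpha\subseteq S$, a contradiction.

Thus for each $s\ne t$ we have $z(q,s)+z(q,t)\in S$ for generic $q$. Kuratowski–Ulam completes the proof of (a).

### 5.2. Sharpness

For $A\subseteq X_\beta$, let $\forall^\infty A$ be the set of $x\in X_{\beta+1}$ with almost all coordinates in $A$. Let $\exists^\infty A$ be the set of those with infinitely many coordinates in $A$. Counting quantifiers gives
$$\forall^\infty\mathbf\Sigma^0_\xi\subseteq\mathbf\Sigma^0_{\xi+2},\qquad\forall^\infty\mathbf\Pi^0_\xi\subseteq\mathbf\Sigma^0_{\xi+1},\qquad\exists^\infty\mathbf\Sigma^0_\xi\subseteq\mathbf\Pi^0_{\xi+1}.$$

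By induction, $F_\alpha$ and $I_\alpha$ are $\mathbf\Sigma^0_{\kappa(\alpha)}$. At a limit $\lambda$ this uses that all the earlier sets are $\mathbf\Pi^0_\lambda$. So $K_2^\alpha$ is a bipartite $\mathbf\Sigma^0_{\kappa(\alpha)}$ graph.

For the triangle-free graph, it suffices to find a $\mathbf\Sigma^0_{\theta(\alpha)}$ set $S\supseteq F_\alpha$ with $0\notin S+S+S$. Then $\{(x,y):x+y\in S\}$ is irreflexive and triangle-free, and contains $K_2^\alpha$. For $n=0$ take $S=F_\lambda$. For $n>0$ we use a three-set version of the quantifier switch in [DM, Section 4].

Call a triple $(A,B,C)$ of supersets of $F_\beta$ *blocking at $\beta$* if $0\notin A+B+C$. The triple $(F_\lambda,F_\lambda,X_\lambda\setminus I_\lambda)$ is blocking at $\lambda$. If $(A,B,C)$ is blocking at $\beta$, then
$$(\forall^\infty B,\ \forall^\infty C,\ \exists^\infty A)$$
is blocking at $\beta+1$. Indeed, any three points taken from these sets have a common coordinate at which they lie in $B$, $C$ and $A$ respectively.

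Say that a triple has *type* $(a,b,c)$ if its members are $\mathbf\Sigma^0_{\lambda+a}$, $\mathbf\Sigma^0_{\lambda+b}$ and $\mathbf\Pi^0_{\lambda+c}$. The operation above turns type $(a,b,c)$ into type $(b+2,c+1,a+1)$. So at $\lambda,\lambda+1,\lambda+2,\dots$ we obtain blocking triples of types
$$(1,1,1),\quad(3,2,2),\quad(4,3,4),\quad(5,5,5),\quad\dots$$
Every three steps add $4$ to each entry.

Given a blocking triple $(A,B,C)$ at $\lambda+(n-1)$, put
$$S=\{x\in X_\alpha:\exists m\ (x_m\in A\text{ and }\forall j\ge m\ x_j\in B\cap C)\}.$$
This set contains $F_\alpha$. Let $x,y,z\in S$, and suppose without loss of generality that $x$ has the largest witness $m$. Then $x_m\in A$, $y_m\in B$ and $z_m\in C$, so $x+y+z\ne0$.

If the triple has type $(a,b,c)$, then $S$ is $\mathbf\Sigma^0_{\lambda+\max(a,\,b+2,\,c+1)}$. For $n=1,2,3$ the maximum is $3,4,5$, and it increases by $4$ when $n$ increases by $3$. It therefore equals $\lfloor(4n+5)/3\rfloor$. This completes the proof of Theorem C. ∎

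## 6. The hypotheses of Theorem A

**Analytic cannot be replaced by coanalytic.** For $x\in3^{\omega^{<\omega}}$ define $x^j(s)=x(j^\frown s)$. Let $H$ be the least relation such that $x\,H\,y$ whenever either

- $\{x(\emptyset),y(\emptyset)\}=\{0,1\}$, or
- $x(\emptyset)=y(\emptyset)=2$ and $x^j\,H\,y^j$ for almost all $j$.

For fixed $(x,y)$ this is a positive arithmetical induction on $\omega^{<\omega}$, so $H$ is coanalytic. It is symmetric and has an edge.

An odd closed walk in $H$ must have all its root values equal to $2$. Passing to a large coordinate $j$ would then give an odd closed walk at an earlier stage of the induction. Hence there is no such walk, and $H$ is a bipartite graph.

Nevertheless, joining a sequence of labeled trees under a new root with value $2$ is a continuous homomorphism from $H^*$ to $H$.

**The forests cannot be required to be closed in all of $X^2$.** If a graph is closed in $X^2$, every vertex has an independent open neighborhood. The graph then has a Borel homomorphism to the complete graph on $\omega$, which has no perfect clique.
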